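\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\Otilde}{\widetilde{O}}
\newcommand*{\runin}[1]{\medskip\noindent\textbf{\textsf{#1}}}
\DeclareMathOperator{\diam}{diam}

\title{Fault-Tolerant Diameter Oracles Made Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{fault-tolerant diameter oracle} (FDO) for a graph $G$ receives an edge $e$ and estimates the diameter of $G-e$.
Bilò, Cohen, Friedrich, and Schirneck [MFCS 2021] proved that unweighted directed graphs with $n$ vertices and $m$ edges have FDOs with stretch $1+\varepsilon$, space $O(m)$, and constant query time.
These can be built deterministically in time $\Otilde(mn+n^2/\varepsilon)$, or in time $\Otilde(n^{2.5794}+n^2/\varepsilon)$ with randomness and fast matrix multiplication.

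We give a short proof of this theorem.
Our reduction to distance sensitivity oracles is deterministic, makes at most $2n^2+n^2/\varepsilon$ queries, and is verified in one paragraph.
It takes as sources one residue class of breadth-first search levels, the root, and the tail of the failing edge.

For the combinatorial bound, we also remove the distance sensitivity oracle.
All required distances then come from breadth-first search, Dijkstra's algorithm, and one recurrence, in total time $O(mn\log^2 n+n^2/\varepsilon)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The diameter of a network bounds the number of hops a message has to travel, and the loss of a single link can change it drastically.
A \emph{fault-tolerant diameter oracle} (FDO) prepares for this event.
It preprocesses a graph $G$ and, when told that edge $e$ has failed, returns an estimate $\widehat D$ of the new diameter.
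Its \emph{stretch} is $\sigma$ if always $\diam(G-e)\le\widehat D\le\sigma\diam(G-e)$.

Henzinger, Lincoln, Neumann, and Vassilevska Williams~\cite{HLNV17} achieved stretch $1+\varepsilon$ on unweighted directed graphs of diameter $D$ with preprocessing time\footnote{The $\Otilde$-notation hides factors polylogarithmic in $n$.} $\Otilde(mn+n^{1.5}\sqrt{Dm/\varepsilon})$.
Bilò, Cohen, Friedrich, and Schirneck~\cite{BCFS21} lowered this to $\Otilde(mn+n^2/\varepsilon)$.
They build a \emph{distance sensitivity oracle} (DSO), which reports pairwise distances in $G-e$, and query it only from a small set of \emph{pivots}.
Their proof thus has two ingredients, the pivots and the DSO.
We ask how much of each is needed.

\runin{Question 1 -- choosing the pivots.}
Is there a direct way to select the sources?
In~\cite{BCFS21}, one set of pivots has to be close to every vertex in every strongly connected graph $G-e$.
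It is sampled at random, while strong bridges and small values of $\varepsilon D$ are treated separately.
The derandomization computes in-trees in up to $n-1$ of the graphs $G-e$, extracts families of critical paths, and hits them greedily.

All of these steps can be dropped if one source is allowed to depend on $e$.
We choose the pivots for the intact graph only.
If the way from a vertex to its pivot is blocked by $e$, then it reaches the tail of $e$ first, and the tail can serve as the source instead.
These extra sources cost at most $n^2$ queries over all edges together, because each shortest path has only one first edge.
Section~\ref{subsec:fdo} turns this into a complete proof of Theorems~2 and~3 of~\cite{BCFS21}, from the same DSOs that are used there.

\begin{theorem}[Bilò et al.~\cite{BCFS21}]
\label{thm:main}
Let $G$ be an unweighted directed graph and $\varepsilon>0$, not necessarily constant.
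An FDO for $G$ with stretch $1+\varepsilon$, space $O(m)$, and query time $O(1)$ can be built
\begin{enumerate}
\item[(i)] by a deterministic combinatorial algorithm in time $\Otilde(mn)+O(n^2/\varepsilon)$;
\item[(ii)] by a randomized algorithm using fast matrix multiplication in time $O(n^{2.5794}+n^2/\varepsilon)$, such that with high probability all answers are correct.
\end{enumerate}
\end{theorem}

\runin{Question 2 -- removing the DSO.}
Does part~(i) need the oracle of Bernstein and Karger~\cite{BK09}, with its hierarchy of centers and the derandomization of that hierarchy?
It does not.
Our queries always concern an initial segment of a shortest path, and such queries can be answered by a recurrence.

\begin{theorem}
\label{thm:prefix}
A strongly connected unweighted directed graph $G$ can be preprocessed deterministically and combinatorially in time $O(mn\log^2 n)$, producing a shortest path tree $T_x$ for every source $x$, such that the following holds.
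Given $x$ and an integer $h\ge1$, one can compute in total time $O(nh)$ the distance from $x$ to $t$ in $G-e$ for all vertices $t$ and all $e$ among the first $h$ edges of the $x$-$t$-path in $T_x$.
\end{theorem}

We prove this from scratch in Sections~\ref{subsec:recurrence} and~\ref{subsec:table}.
Part~(i) then rests on standard tools only.
Part~(ii) continues to use the DSO of Gu and Ren~\cite{GR21}, whose preprocessing time is the term $n^{2.5794}$ in the statement.
We do not revisit the space lower bounds or the multiple-failure oracles of~\cite{BCFS21}.

\subsection{Related Work}

\runin{Diameter oracles.}
Hiken, Kirkpatrick, Nogler, and Vassilevska Williams~\cite{HKNV26} recently showed how to get an \emph{exact} FDO, even for weighted graphs, from a DSO and a consistent system of shortest paths in $\Otilde(n^2)$ additional time.
This is stronger than the reduction behind Theorem~\ref{thm:main}, and it also treats the DSO as a black box.
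Our contribution is the simplicity of the proof, not a better trade-off.
Deterministic FDOs that query a DSO along shortest path trees go back to~\cite{HLNV17}.
Endpoints of failing edges are used as stand-ins for other vertices in the eccentricity oracle of Bilò, Choudhary, Cohen, Friedrich, and Schirneck~\cite{BCCFS22}; see~\cite{BCCFKS23} for a related reduction for the diameter.
Given an exact DSO, those reductions have stretch~$2$.

\runin{Residue classes.}
Taking the sparsest class of search levels modulo $k$ is folklore in distance domination, cf.~\cite{MM75,KP98}.
Harada and Terao~\cite{HT26} recently used it, under the name \emph{modulo-layer hitting set}, to replace critical paths and greedy hitting sets in the $s$-$t$ replacement paths problem.
It plays the same role here, but in our setting it works only together with the tail of the failing edge.

\runin{Replacement distances.}
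Our recurrence is a variant of the path decomposition of Demetrescu, Thorup, Chowdhury, and Ramachandran~\cite{DTCR08}.
That the cost of avoiding a whole subpath may be exchanged for the cost of its worst single failure is the bottleneck idea of~\cite{BK09}.
We observe that any value between the two will do, and that the disjoint paths algorithm of Suurballe and Tarjan~\cite{ST84} supplies one.
The construction in Section~\ref{subsec:table} is a reformulation of their algorithm, for which we prove only the two inequalities we need.
A different simple algorithm for replacement paths from many sources, based on random landmarks, is due to Harada and Izumi~\cite{HI26}.
On the algebraic side, the DSO of Karczmarz and Sankowski~\cite{KS23} lowers the exponent in part~(ii) to $2.529$, as noted in~\cite{HKNV26}.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $G=(V,E)$ is an unweighted directed graph with $n\ge2$ vertices, $m$ edges, and diameter $D$.
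We assume that $G$ is strongly connected, since otherwise the answer to every query is $\infty$.
Hence $m\ge n$ and $1\le D<n$.
The \emph{tail} of an edge $(u,v)$ is $u$.
For a path $R$, we write $|R|$ for its number of edges and $R[x..y]$ for its part between $x$ and $y$.
The distance from $s$ to $t$ in a graph $H$ is $d_H(s,t)$, possibly $\infty$.
We abbreviate $d(s,t)=d_G(s,t)$ and call $d(s,t,e)=d_{G-e}(s,t)$ the \emph{replacement distance}.
By $T_s$ we denote a shortest path tree out of $s$, and by $P(s,t)$ its path to $t$.
If $e$ is not on $P(s,t)$, then $d(s,t,e)=d(s,t)\le D$.

Space is counted in words of $O(\log n)$ bits.
Our FDO is a table with one number per edge.\footnote{If queries name an edge by its endpoints, we store the table, as in~\cite{BCFS21}, in a static dictionary with $O(m)$ space, $O(1)$ look-up time, and deterministic $\Otilde(m)$ construction time~\cite{HMP01}. Non-edges are answered with $D$.}
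A DSO returns $d(s,t,e)$ on query $(s,t,e)$.
We quote the two constructions used in~\cite{BCFS21}.
Theorem~\ref{thm:prefix} will make the first one unnecessary.

\begin{lemma}[Bernstein and Karger~\cite{BK09}; Gu and Ren~\cite{GR21}]
\label{lem:dso}
Trees $T_s$ for all $s\in V$ and a DSO with constant query time can be computed
(i) deterministically and combinatorially in time $\Otilde(mn)$, or
(ii) with fast matrix multiplication in time $O(n^{2.5794})$, by a randomized algorithm whose entire output is correct with high probability.
\end{lemma}

\section{A Single Failing Edge}
\label{sec:single}

We first construct the FDO from a DSO and prove Theorem~\ref{thm:main}.
The two subsections after that serve only to remove the DSO from part~(i).

\subsection{A $(1+\varepsilon)$-approximate FDO from One Residue Class}
\label{subsec:fdo}

We may assume $\varepsilon\le1$, as both time bounds are at least $n^2$.
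Compute the trees and the DSO of Lemma~\ref{lem:dso}.
The trees give all distances and $D$ in time $O(n^2)$.

Let $k=\lfloor\varepsilon D\rfloor+1$ and fix any vertex $r$.
Sort the vertices $x$ into $k$ classes according to $d(x,r)\bmod k$.
The set $B$ of \emph{pivots} consists of a smallest class and $r$, so $|B|\le1+n/k\le1+n/(\varepsilon D)$.
Call a triple $(x,t,e)$ \emph{relevant} if $e$ lies on $P(x,t)$ and $x$ is a pivot or the tail of $e$.
For every edge $e$, compute
\[
  M[e]=\max\bigl(\{D\}\cup\{\,d(x,t,e) : (x,t,e)\text{ is relevant}\,\}\bigr).
\]
The oracle stores $M[e]+k-1$ as its answer to query $e$ and discards everything else.

\begin{lemma}
\label{lem:stretch}
Every edge $e$ satisfies $M[e]\le\diam(G-e)\le M[e]+k-1$.
\end{lemma}

\begin{proof}
No term in the definition of $M[e]$ exceeds $\diam(G-e)$.
For the second inequality, let $u$ be the tail of $e$ and let $s,t\in V$.
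Walk from $s$ along $P(s,r)$ and stop at the first vertex $x\in B\cup\{u\}$.
The path ends in $B$, and any $k$ consecutive vertices on it represent all $k$ classes, so the walk takes at most $k-1$ steps.
It takes no step out of $u$ and therefore avoids $e$.
If $e$ lies on $P(x,t)$, then $(x,t,e)$ is relevant; otherwise $d(x,t,e)\le D$.
Either way $d(x,t,e)\le M[e]$, and thus $d(s,t,e)\le k-1+M[e]$.
\end{proof}

The lemma also covers the case $\diam(G-e)=\infty$, so bridges need no special care.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k-1\le\varepsilon D\le\varepsilon\diam(G-e)$, Lemma~\ref{lem:stretch} gives stretch $1+\varepsilon$.
The space is $O(m)$ and a query is one look-up.
A pair $(x,t)$ occurs in at most $D$ relevant triples if $x$ is a pivot.
Otherwise it occurs in at most one, as $e$ must be the first edge of $P(x,t)$.
The number of relevant triples is therefore at most
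\[
  |B|\,nD+n^2\;\le\;2n^2+n^2/\varepsilon .
\]
A depth-first traversal of each $T_x$, keeping the current path in an array, lists them in total time $O(n^2+n^2/\varepsilon)$.
Each triple costs one DSO query.
Adding the times from Lemma~\ref{lem:dso} proves both parts.
\end{proof}

\subsection{Replacement Distances without a DSO}
\label{subsec:recurrence}

We turn to Theorem~\ref{thm:prefix}.
Run a breadth-first search from every vertex $s$, in total time $O(mn)$.
Call an in-neighbor $w$ of $t$ a \emph{candidate for $s$} if $d(s,w)=d(s,t)-1$, and let the parent of $t$ in $T_s$ be the smallest candidate in a fixed order of $V$.
If $a\ne t$ lies on $P(s,t)$, then every candidate for $a$ is one for $s$, and the parent chosen for $s$ is a candidate for $a$.
So $t$ has the same parent in $T_a$ and $T_s$.
By induction, $P(a,t)$ is a suffix of $P(s,t)$.

In place of the DSO, we use one number per pair of vertices.
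A \emph{bypass table} is a function $\gamma\colon V\times V\to\mathbb N\cup\{\infty\}$ such that, for all $s$ and $t$,
\begin{equation}
\label{eq:bypass}
  \max_{e\in E}\,d(s,t,e)\;\le\;\gamma(s,t)\;\le\;d_{G-E(P(s,t))}(s,t).
\end{equation}
Any such table determines all replacement distances.

\begin{lemma}
\label{lem:recurrence}
Let $\gamma$ be a bypass table, $P=P(x,t)=(p_0,\dots,p_\ell)$, and $e=(p_i,p_{i+1})$. Then
\[
  d(x,t,e)=\min\Bigl\{\,\min_{0\le j\le i}\bigl(j+\gamma(p_j,t)\bigr),\ \ d(x,p_{\ell-1},e)+1\Bigr\},
\]
where the last term is omitted if $i=\ell-1$.
\end{lemma}

\begin{proof}
Each term is at least $d(x,t,e)$, by the triangle inequality in $G-e$ and the left half of~\eqref{eq:bypass}.
For the converse, we may assume that there is a shortest $x$-$t$-path $R$ in $G-e$.
Let $p_b$ be the first vertex of $R$ in $\{p_{i+1},\dots,p_\ell\}$.

If $b<\ell$, follow $R$ to $p_b$ and then $P$ to $p_{\ell-1}$.
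This walk avoids $e$, and since $P$ is a shortest path, it shows that $d(x,p_{\ell-1},e)+1\le|R|$.

If $b=\ell$, let $p_j$ be the last vertex of $P$ that $R$ visits before $t$, so $j\le i$.
The path $R[p_j..t]$ has no inner vertex on $P$ and is not the edge $e$.
Hence it uses no edge of $P$, and in particular none of the suffix $P(p_j,t)$.
The right half of~\eqref{eq:bypass} gives $j+\gamma(p_j,t)\le|R|$.
\end{proof}

\subsection{Computing a Bypass Table}
\label{subsec:table}

Fix a source $s$ and let $T=T_s$.
The \emph{slack} of an edge $(u,w)$ is $c(u,w)=d(s,u)+1-d(s,w)$.
It is non-negative and vanishes on $T$.
The slacks along any $s$-$t$-walk $Q$ sum to $|Q|-d(s,t)$.
Let $T[u,w]$ be the vertex set of the path between $u$ and $w$ in $T$, ignoring directions.

Define a weighted multigraph $H$ on $V$ as follows.
For every edge $(u,w)\in E\setminus E(T)$ and every $z\in T[u,w]$, it has an arc from $z$ to $w$ of weight $c(u,w)$.
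We set\footnote{The labeling procedure of Suurballe and Tarjan~\cite{ST84} is in essence Dijkstra's algorithm on $H$. They use it to find shortest pairs of edge-disjoint paths. We do not rely on their analysis.}
\[
  \gamma(s,t)=d(s,t)+d_H(s,t).
\]

\begin{lemma}
\label{lem:table}
The values $\gamma(s,t)$, $t\in V$, satisfy~\eqref{eq:bypass} and can be computed in time $O(m\log^2n)$.
\end{lemma}

\begin{proof}
\emph{Left inequality.}
Fix $e$ and let $\varphi(y)=d(s,y,e)-d(s,y)\ge0$, the least total slack of an $s$-$y$-walk avoiding $e$.
We claim that
\[
  \varphi(w)\le\varphi(z)+c(u,w)\qquad\text{for all }(u,w)\in E\setminus E(T)\text{ and }z\in T[u,w].
\]
As $\varphi(s)=0$, summing along a shortest path in $H$ then gives $\varphi(t)\le d_H(s,t)$, as required.

If $e$ is not on $P(s,w)$, then $\varphi(w)=0$.
So let $e$ be on $P(s,w)$.
Then $e$ is a tree edge, whence $e\ne(u,w)$ and $\varphi(w)\le\varphi(u)+c(u,w)$.
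If $e$ is not on $P(s,u)$, then $\varphi(u)=0$ and we are done.
Otherwise $e$ lies above the lowest common ancestor of $u$ and $w$.
From $z$ one can then descend in $T-e$ to $u$ or to $w$.
Thus $\varphi(u)\le\varphi(z)$ or $\varphi(w)\le\varphi(z)$, and either implies the claim.

\emph{Right inequality.}
Fix $t$ and let $\psi(y)=\min\{d_H(s,z) : z\in T[y,t]\}$, so that $\psi(s)=0$ and $\psi(t)=d_H(s,t)$.
We claim that
\[
  \psi(w)\le\psi(u)+c(u,w)\qquad\text{for all }(u,w)\in E\setminus E(P(s,t)).
\]
Summing along any $s$-$t$-path $Q$ in $G-E(P(s,t))$ then gives $d_H(s,t)\le|Q|-d(s,t)$, as required.

Let $z\in T[u,t]$ attain $\psi(u)$.
If $z\in T[w,t]$, then $\psi(w)\le\psi(u)$.
This is always so when $(u,w)$ is a tree edge: it is not on $P(s,t)$, so the tree path from $w$ to $t$ passes through $u$.
In the remaining case, $(u,w)\notin E(T)$ and $z\in T[u,t]\setminus T[w,t]\subseteq T[u,w]$.
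The arc from $z$ to $w$ then yields $\psi(w)\le d_H(s,w)\le d_H(s,z)+c(u,w)$.

\emph{Running time.}
We represent $H$ with the usual jump pointers, see e.g.~\cite{BF04}.
A \emph{block} is a set of $2^i$ consecutive vertices, $i\ge0$, on a path towards the root of $T$.
Create a node for each of the $O(n\log n)$ blocks, and identify singleton blocks with vertices.
Every larger block gets arcs of weight $0$ from its two halves, so the vertices that reach it along such arcs are exactly its members.

Each set $T[u,w]$ is split into $O(\log n)$ blocks in time $O(\log n)$ as follows.
Lift the deeper endpoint to the depth of the other by jumps of distinct lengths $2^i$.
Then, for decreasing $i$, lift both by $2^i$ whenever they stay distinct.
Each jump covers one block, and at most three single vertices remain.
For each $(u,w)\in E\setminus E(T)$, add an arc of weight $c(u,w)$ from each of these blocks to $w$.
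The resulting graph has $O(m\log n)$ nodes and arcs, and the same distances between vertices as $H$.
Dijkstra's algorithm from $s$ takes time $O(m\log^2n)$ on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Applying Lemma~\ref{lem:table} to every source gives a bypass table in time $O(mn\log^2n)$.
Given $x$ and $h$, traverse $T_x$ in preorder and keep the current path $(p_0,\dots,p_\ell)$ in an array.
At $t=p_\ell$, evaluate Lemma~\ref{lem:recurrence} for $i=0,\dots,\min\{h,\ell\}-1$ in this order.
The inner minimum gains one term per step, and $d(x,p_{\ell-1},e)$ has already been computed at the parent of $t$ whenever it is needed.
Each value thus takes constant time.
\end{proof}

Finally, run the construction of Section~\ref{subsec:fdo} on these trees, and use Theorem~\ref{thm:prefix} with $h=D$ for the pivots and $h=1$ for all other sources.
This evaluates all relevant triples in time $O(|B|\,nD+n^2)$.
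Part~(i) of Theorem~\ref{thm:main} follows without Lemma~\ref{lem:dso}, with the table $M$ computed in time $O(mn\log^2n+n^2/\varepsilon)$.

\end{document}
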